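\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Flat free boundaries in degenerate one-phase problems]{A short proof of the flatness theorem for degenerate one-phase problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Silva and Savin that flat free boundaries of the problem $\Delta w=h(\nabla w)/w$ are $C^{1,\alpha}$. The solution is compared directly with explicit barriers in a wide slab. The proof uses no Harnack inequality, no compactness argument and no viscosity theory for the linearized problem, and it gives every exponent $\alpha<1$.
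\end{abstract}

\maketitle

\section{Introduction}

Nonnegative minimizers of the energy
$$\int \frac12|\nabla u|^2+u^\gamma\chi_{\{u>0\}}\,dx,\qquad 0\le\gamma<2,$$
may vanish on open sets, and one would like to know where the free boundary $\p\{u>0\}$ is smooth. This was studied by Caffarelli \cite{C1} for $\gamma=1$, by Alt and Caffarelli \cite{AC} for $\gamma=0$, and by Alt and Phillips \cite{AP} for the other exponents. In each case the function $w=u^{1-\gamma/2}$ solves an equation of the form
$$\Delta w=\frac{h(\nabla w)}{w}\qquad\text{in }\{w>0\}.$$

De Silva and Savin \cite{DS} developed a viscosity theory for this equation with a general $h$. Their central regularity result says that flat free boundaries are $C^{1,\alpha}$. For the classical one-phase problem, viscosity proofs of this fact are due to Caffarelli \cite{C2} and De Silva \cite{D}. More recently, flatness theorems were obtained by Farah \cite{F} when $h$ has the opposite sign, and by Zahl \cite{Z} for fully nonlinear Alt--Phillips equations.

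The proof in \cite{DS} follows the scheme of \cite{D}. An interior estimate in the spirit of \cite{S} leads to a Harnack inequality up to the free boundary. This gives compactness, and the limits are viscosity solutions of a singular linear problem with an oblique boundary condition. A regularity theory for that problem is then built from a H\"older estimate, an expansion lemma, and the fact that sums of viscosity subsolutions are subsolutions.

In this paper we replace that scheme by one interior Lipschitz estimate and one comparison with explicit functions.

\subsection{Set-up and definitions}
Let $n\ge2$. As in \cite{DS}, $D\subset\R^n$ is a bounded $C^1$ domain, star-shaped with respect to $0\in D$, with boundary
$$\Gamma=\{f(\nu)\nu:\ \nu\in\mathbb S^{n-1}\},\qquad f\in C^1,\qquad \delta\le f\le\delta^{-1}.$$
The outer unit normal to $D$ at $f(\nu)\nu$ has scalar product at least $\delta>0$ with $\nu$. The function $h\in C^1(\R^n)$ satisfies
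\be\label{sign}
h\ge0\ \text{ in }D,\qquad h=0\ \text{ on }\Gamma,\qquad h\le0\ \text{ outside }\bar D.
\ee
For a continuous $w\ge0$ in a ball $B$ we put $F(w)=B\cap\p\{w>0\}$, and we consider
\be\label{fbp}
\begin{cases}
\Delta w=\dfrac{h(\nabla w)}{w}&\text{in }\{w>0\},\\
\nabla w\in\Gamma&\text{on }F(w).
\end{cases}
\ee

\begin{defn}\label{def}
We call $w$ a viscosity solution of \eqref{fbp} if the following holds whenever $\psi\in C^2$, $\psi(x_0)=w(x_0)$, and $\psi^+\ge w$ (resp.\ $\psi^+\le w$) near $x_0$.
\begin{enumerate}
\item If $w(x_0)>0$, then $w\Delta\psi\ge h(\nabla\psi)$ (resp.\ $w\Delta\psi\le h(\nabla\psi)$) at $x_0$.
\item If $x_0\in F(w)$ and $\nabla\psi(x_0)\ne0$, then $\nabla\psi(x_0)\notin D$ (resp.\ $\nabla\psi(x_0)\in\bar D$).
\end{enumerate}
Given $p\in\Gamma$, we say that $w$ is $(p,\eps)$-\emph{flat} in a set if, in that set,
$$(p\cdot x-\eps)^+\le w(x)\le(p\cdot x+\eps)^+.$$
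\end{defn}

A constant is \emph{universal} if it depends only on $n$, $\delta$, and $C^1$ bounds for $f$ and for $h$ in a neighborhood of $\Gamma$. As in \cite{DS} (see the proof of Proposition 6.1 there), these bounds include a modulus of continuity for the first derivatives. The moduli affect only how small $\eps$ has to be. Unless stated otherwise, $c$ and $C$ are positive universal constants.

The problem is invariant under the rescaling $w(rx)/r$. Moreover, given $p\in\Gamma$, we can rotate the coordinates and replace $w$, $D$, $h$ by $w/|p|$, $D/|p|$, $|p|^{-2}h(|p|\,\cdot)$. This turns $p$ into $e_n$ and keeps the universal quantities under control. In Sections \ref{s2}, \ref{s3} and \ref{s5} we therefore assume that $e_n\in\Gamma$.

\subsection{Main result}

\begin{thm}[Flatness implies regularity]\label{main}
Let $0<\alpha<1$. There are $\eps_0,C>0$, depending only on $\alpha$ and the universal quantities, with the following property. If $w$ is a viscosity solution of \eqref{fbp} in $B_1$ and, for some unit vector $\nu$ and some $0<\eps\le\eps_0$,
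$$(f(\nu)\,x\cdot\nu-\eps)^+\le w(x)\le(f(\nu)\,x\cdot\nu+\eps)^+\qquad\text{in }B_1,$$
then $F(w)\cap B_{1/2}$ is a graph in the direction $\nu$ with $C^{1,\alpha}$ norm at most $C\eps$.
\end{thm}

This contains \cite[Theorem 1.4]{DS}, which is the same statement for one universal $\alpha$. The growth condition on $h$ assumed there is not needed. The existence, Lipschitz and Hausdorff measure theorems of \cite{DS} are separate results, which we neither use nor reprove.

The idea is the following. To compare $u=(w-x_n)/\eps$ with a solution of the linearized problem in some region, one needs a modulus of continuity for $u$ on the boundary of the region. This boundary has to cross $F(w)$, which is why a Harnack inequality is normally required. We take as region a slab of height of order one and very large width $R$. Its top is away from $F(w)$, so an interior estimate suffices there. Its rim does cross $F(w)$, but the influence of the rim on the center is exponentially small in $R$, so the bound $|u|\le1$ suffices there. In a slab the linearized problem is solved by the Fourier transform. Passing from a ball to a slab costs only a power of $R$, and the exponential gain pays for it.

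Several ingredients are borrowed. The linearized equation, the oblique coordinates, and the use of \eqref{sign} to test barriers near $F(w)$ come from \cite{DS}. The interior estimate is an instance of the method of Ishii and Lions \cite{IL}. Solutions of a linearized problem are used as barriers, in place of a passage to the limit, by De Silva, Forcillo and Savin \cite{DFS}, who still rely on a H\"older estimate up to the free boundary. The decay from the rim is the classical Phragm\'en--Lindel\"of effect. Our contribution is to use the slab so that no preliminary estimate at the free boundary is needed. The only result we quote is the theorem on sums \cite[Theorem 3.2]{CIL}.

Section \ref{s2} contains the interior estimate and Section \ref{s3} the comparison argument. In Section \ref{s4} we deduce the improvement of flatness and Theorem \ref{main}. The solutions of the linearized problem are constructed in Section \ref{s5}.

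\section{Interior Lipschitz estimate}\label{s2}

In this section we estimate $(w-x_n)/\eps$ at unit distance from the free boundary.

\begin{lem}\label{lip}
Let $\bar x_n=1$, and let $w$ be a viscosity solution of \eqref{fbp} in a neighborhood of $\bar B_{1/2}(\bar x)$. Suppose that $u=(w-x_n)/\eps$ satisfies $|u|\le1$ in $\bar B_{1/2}(\bar x)$. If $\eps$ is below a universal constant, then
$$|u(x)-u(\bar x)|\le C|x-\bar x|\qquad\text{in }\bar B_{1/2}(\bar x).$$
\end{lem}

We use the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $u$ be continuous, and let $u(x)-u(y)-\psi(x,y)$ have an interior local maximum at $(x_0,y_0)$, with $\psi\in C^2$ near this point. Put $q_1=\nabla_x\psi$, $q_2=-\nabla_y\psi$ and $Z=D^2\psi$, evaluated at $(x_0,y_0)$. Then for every $\theta>0$ there are symmetric matrices $X,Y$ such that
\be\label{sums}
(q_1,X)\in\bar J^{2,+}u(x_0),\qquad(q_2,Y)\in\bar J^{2,-}u(y_0),\qquad
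\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le Z+\theta Z^2.
\ee
Here $\bar J^{2,\pm}$ denote the closed second order super- and subjets.

\begin{proof}[Proof of Lemma \ref{lip}]
For $\eps\le1/4$ we have $w\ge1/4$ in the ball, and $u$ is a viscosity solution of
$$\Delta u=G(x,\nabla u),\qquad G(x,q):=\frac{h(e_n+\eps q)}{\eps\,w(x)}.$$
The function $G$ is continuous. Since $h(e_n)=0$, there is a universal $A\ge1$ such that $|G(x,q)|\le A|q|$ for $|q|\le c/\eps$.

Move the center of the ball to the origin. With $K$ large universal, set
$$\zeta(\rho)=K(1-e^{-A\rho}),\qquad\psi(x,y)=\zeta(|x-y|)+8|x|^2+8|y|^2.$$
It is enough to show that $u(x)-u(y)\le\psi(x,y)$ for $x,y\in\bar B_{1/2}$, and then to take $x=0$ or $y=0$.

If this fails, $u(x)-u(y)-\psi(x,y)$ has a positive maximum at some $(x_0,y_0)$. Then $x_0\ne y_0$, and both points are in the open ball because $|u|\le1$. Let $e=(x_0-y_0)/|x_0-y_0|$, and evaluate $\zeta',\zeta''$ at $|x_0-y_0|\le1$. Apply the matrix inequality in \eqref{sums} to the vector $(e,-e)$ and to the vectors $(v,v)$, where $v$ runs over an orthonormal basis of $e^\perp$. Adding the results, for small $\theta$ we get
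$$\tr X-\tr Y\le4\zeta''+32n+1=-4A\zeta'+32n+1.$$
On the other hand $|q_1|,|q_2|\le\zeta'+8\le KA+8\le c/\eps$ for small $\eps$. So the equation gives
$$\tr X-\tr Y\ge G(x_0,q_1)-G(y_0,q_2)\ge-2A(\zeta'+8).$$
Hence $2A\zeta'\le16A+32n+1$. Since $\zeta'\ge KAe^{-A}$, this is false for large $K$.
\end{proof}

\section{Comparison in a slab}\label{s3}

In this section we trap a flat solution between two smooth functions that are very close to each other.

Let $d(p)=|p|-f(p/|p|)$, which is negative in $D\setminus\{0\}$ and positive outside $\bar D$. The vector $\omega=\nabla d(e_n)$ is an outer normal to $D$ at $e_n$, with $\omega_n=1$ and $|\omega|\le\delta^{-1}$. By \eqref{sign} we have $\nabla h(e_n)=-s\omega$ with $0\le s\le C$. Thus, as $\eps\to0$ and uniformly for bounded $q$,
\be\label{exp}
d(e_n+\eps q)=\eps\big(\omega\cdot q+o(1)\big),\qquad h(e_n+\eps q)=-\eps\big(s\,\omega\cdot q+o(1)\big).
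\ee
We use the oblique coordinates
$$z=x'-x_n\omega'\in\R^{n-1},\qquad t=x_n.$$
Then $|z|\le|x|/\delta$ and $|x|\le|z|+|t|/\delta$. The symbols $\nabla$ and $\Delta$ always refer to $x$, so that
$$\p_t=\omega\cdot\nabla,\qquad\Delta=\Delta_z+(\p_t-\omega'\cdot\nabla_z)^2.$$

\begin{prop}\label{comp}
There is a universal $c_0\in(0,1)$ such that the following holds for all $\mu>0$ below a universal constant. Put $R=(\log\mu)^2$. Let $w$ be a viscosity solution of \eqref{fbp} which is $(e_n,\eps)$-flat in $B_{3R}$, with $\eps$ small depending on $\mu$ and the universal quantities. Then there is a function $P\in C^2(\R^n)$ such that
$$\omega\cdot\nabla P(0)=0,\qquad\|P\|_{C^2(B_{c_0})}\le CR^{n-1},$$
and
$$\big(x_n+\eps(P-6\mu)\big)^+\le w\le\big(x_n+\eps(P+6\mu)\big)^+\qquad\text{in }B_1.$$
\end{prop}

The barriers have two parts. The first is a solution of the linearized problem, given by the next lemma, which is proved in Section \ref{s5}. Let $\eta$ be the Gaussian probability density on $\R^{n-1}$ with Fourier transform $e^{-\mu^4|\xi|^2}$. Note that $\int|y|\,\eta(y)\,dy\le C\mu^2$.

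\begin{lem}\label{lin}
Let $0<\mu<1$ and $R\ge1$. Let $g$ be a real measurable function on $\R^{n-1}$ with $|g|\le1$ and $g(z)=0$ for $|z|>2R$. There is a real $P\in C^2(\R^n)$ such that
\be\label{lineq}
t\,\Delta P+sP_t=0\ \text{ in }\R^n,\qquad P_t(z,0)=0,\qquad P(z,1)=(g*\eta)(z).
\ee
For a universal $c_0\in(0,1)$ it satisfies
\begin{align}
\|P\|_{C^2(\{|t|\le c_0\})}&\le CR^{n-1},\label{P1}\\
\|P\|_{L^\infty(\{-c_0\le t\le1\})}&\le CR^{n-1}\mu^{2-2n},\label{P2}\\
\|P\|_{C^2(\{|t|\le1\})}&\le C(\mu,R).\label{P3}
\end{align}
\end{lem}

The second part is the function
$$E=\big(5-(1+t)^2\big)H,\qquad H=\cosh(\kappa|z|),\qquad\kappa=\frac{\delta}{10n}.$$
It will absorb the errors on the top and on the rim of the slab, and it will make the barriers strict. We have $|\p_{x_n}H|\le\kappa\delta^{-1}H$ and $|\Delta H|\le n\kappa^2\delta^{-2}H$. Therefore, for $|t|\le1$,
$$\Delta E=\big(5-(1+t)^2\big)\Delta H-4(1+t)\p_{x_n}H-2H\le\Big(\frac{5n\kappa^2}{\delta^2}+\frac{8\kappa}{\delta}-2\Big)H\le-H.$$
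Since $E_t=-2(1+t)H$, we obtain
\be\label{E}
E\ge H\ge1,\qquad\Delta E\le-1,\qquad E_t\le-1\qquad\text{for }-\tfrac12\le t\le1.
\ee
Also $E\le6$ in $B_1$.

\begin{proof}[Proof of Proposition \ref{comp}]
For small $\mu$ the slab
$$\mathcal C=\{|z|\le R,\ |t|\le1\}$$
contains $B_1$ and is a compact subset of $B_{3R}$. Let $\Omega=\{w>0\}\cup F(w)$ and $u=(w-x_n)/\eps$. By flatness,
\be\label{Om}
|u|\le1\quad\text{and}\quad t\ge-\eps\qquad\text{in }\Omega,
\ee
and $w>0$ where $t>\eps$. Set $g(z)=u(z,1)$ for $|z|\le2R$ and $g(z)=0$ otherwise. Let $P$ be given by Lemma \ref{lin}, and define
$$\Psi_\pm=x_n+\eps(P\pm\mu E).$$
It suffices to prove that
\be\label{goal}
(\Psi_-)^+\le w\le(\Psi_+)^+\qquad\text{in }\mathcal C.
\ee
By \eqref{P3}, the $C^2$ norms of $P$ and $E$ in $\mathcal C$ are bounded in terms of $\mu$. Below, $o(1)$ denotes a quantity that tends to $0$ with $\eps$, at a rate depending only on $\mu$ and the universal quantities.

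\smallskip
\textit{Step 1. The boundary of the slab.} We claim that
\be\label{bdry}
|u-P|\le\mu E,\quad\text{that is,}\quad\Psi_-\le w\le\Psi_+,\qquad\text{on }\Omega\cap\p\mathcal C.
\ee
The bottom $\{t=-1\}$ does not meet $\Omega$.

On the top, Lemma \ref{lip} and $|g|\le1$ give $|g(y)-g(z)|\le C|y-z|$ for $|z|\le R$ and all $y\in\R^{n-1}$. Hence, for small $\mu$,
$$|u-P|=|g-g*\eta|\le C\mu^2\le\mu E.$$

On the rim $\{|z|=R\}$, we use \eqref{Om} and \eqref{P2} with $\eps\le c_0$. For small $\mu$ they give
$$|u-P|\le1+CR^{n-1}\mu^{2-2n}\le\mu\cosh(\kappa R)\le\mu E,$$
because $\cosh(\kappa R)\ge\frac12\mu^{-\kappa|\log\mu|}$ grows faster than any power of $1/\mu$.

\smallskip
\textit{Step 2. A contact point.} Suppose that the second inequality in \eqref{goal} fails. Then $w-\Psi_+$ has a positive maximum $m$ over the compact set $\Omega\cap\mathcal C$, at some point $x_0$. By \eqref{bdry}, $x_0$ is interior to $\mathcal C$. Since $w=0$ outside $\Omega$, the function $\psi=\Psi_++m$ satisfies $\psi(x_0)=w(x_0)$ and $\psi^+\ge w$ near $x_0$.

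Suppose instead that the first inequality fails. Then $\Psi_--w$ has a positive maximum $m$ over $\mathcal C$, at some point $x_0$. We have $x_0\in\Omega$. Otherwise $x_0$ is not on the top and $w$ vanishes near $x_0$. As $\p_t\Psi_-=1+o(1)>0$, increasing $t$ would then increase $\Psi_--w$. By \eqref{bdry}, $x_0$ is interior to $\mathcal C$. The function $\psi=\Psi_--m$ satisfies $\psi(x_0)=w(x_0)$ and $\psi^+\le w$ near $x_0$.

\smallskip
\textit{Step 3. Contact is impossible.} Consider contact from above, and put $\varphi=P+\mu E$. All functions are now evaluated at $x_0\in\Omega$, where $|w-t|\le\eps$ and \eqref{E} holds. Since $\nabla\psi=e_n+\eps\nabla\varphi\ne0$, Definition \ref{def} leaves two cases:
$$\text{(a)}\ \ w=0\ \text{ and }\ \nabla\psi\notin D,\qquad\qquad\text{(b)}\ \ w>0\ \text{ and }\ \eps\,w\Delta\varphi\ge h(\nabla\psi).$$
In case (b), we use \eqref{exp}, then \eqref{lineq} and \eqref{E}, to get
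$$o(1)\le w\Delta\varphi+s\varphi_t=(w-t)\Delta P+\mu(w\Delta E+sE_t)\le o(1)-\mu(w+s).$$
As $w,s\ge0$, this forces $w=o(1)$ and $s=o(1)$.

Thus $t=o(1)$ in both cases. Since $P_t$ vanishes on $\{t=0\}$, we have $|P_t|\le C(\mu)|t|$ in $\mathcal C$, and so
$$\omega\cdot\nabla\varphi=P_t+\mu E_t\le o(1)-\mu.$$
By \eqref{exp}, $\nabla\psi\in D$ for small $\eps$. This excludes (a).

In case (b) it follows from \eqref{sign} that $h(\nabla\psi)\ge0$, hence $\Delta\varphi\ge0$. But \eqref{lineq} and the bound on $P_t$ give $|\Delta P|\le C(\mu)s$ in $\mathcal C$, by continuity also where $t=0$. Since $s=o(1)$, we find $\Delta\varphi\le o(1)-\mu<0$, a contradiction.

For contact from below, put $\varphi=P-\mu E$. The two cases are now $w=0$ with $\nabla\psi\in\bar D$, and $w>0$ with $\eps\,w\Delta\varphi\le h(\nabla\psi)$. In the second case the same computation, with the inequalities reversed, gives $w+s=o(1)$. In both cases $\omega\cdot\nabla\varphi\ge\mu-o(1)$, so $\nabla\psi\notin\bar D$. This excludes the first case. In the second it gives $h(\nabla\psi)\le0$, which contradicts $\Delta\varphi\ge\mu-o(1)>0$.
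\end{proof}

\section{Improvement of flatness}\label{s4}

In this section we prove Theorem \ref{main}. We fix $\alpha\in(0,1)$.

\begin{prop}\label{imp}
There are $r\in(0,1)$ and $\eps_1,C_1>0$, depending only on $\alpha$ and the universal quantities, with the following property. Let $w$ be a viscosity solution of \eqref{fbp} with $0\in F(w)$, which is $(p,\eps)$-flat in $B_1$ for some $p\in\Gamma$ and $0<\eps\le\eps_1$. Then $w$ is $(\bar p,r^{1+\alpha}\eps)$-flat in $B_r$ for some $\bar p\in\Gamma$ with $|\bar p-p|\le C_1\eps$.
\end{prop}

\begin{proof}
We may assume $p=e_n$. Let $r$ be small, $\mu=r^2$ and $R=(\log\mu)^2$. The function $\tilde w(x)=3R\,w(x/(3R))$ is $(e_n,\tilde\eps)$-flat in $B_{3R}$, with $\tilde\eps=3R\eps$. If $\eps_1$ is small depending on $r$, Proposition \ref{comp} applies to $\tilde w$ and provides a function $P$.

Since $0\in F(\tilde w)$, we have $|P(0)|\le6\mu$. The vector $a=\nabla P(0)$ satisfies $\omega\cdot a=0$ and $|a|\le CR^{n-1}$. By \eqref{exp}, for small $\eps_1$ the function $d(e_n+\tilde\eps(a+\tau e_n))$ is negative at $\tau=-\mu$ and positive at $\tau=\mu$. Hence there is $\tau$ such that
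$$\bar p:=e_n+\tilde\eps(a+\tau e_n)\in\Gamma,\qquad|\tau|\le\mu.$$
In particular $|\bar p-e_n|\le CR^n\eps$.

For small $r$ we have $3Rr\le c_0$, and Taylor's formula gives, in $B_{3Rr}$,
$$\big|x_n+\tilde\eps(P\pm6\mu)-\bar p\cdot x\big|\le\tilde\eps\big(13\mu+CR^{n-1}(3Rr)^2\big)\le CR^{n+1}r^2\,\tilde\eps.$$
Scaling back, $w$ is $(\bar p,CR^{n+1}r^2\eps)$-flat in $B_r$. Since $R=4(\log r)^2$, we can fix $r$ so small that $CR^{n+1}r^2\le r^{1+\alpha}$.
\end{proof}

What remains is the usual iteration, in which constants may depend on $\alpha$.

\begin{proof}[Proof of Theorem \ref{main}]
Assume $\nu=e_n$ and put $p_0=f(e_n)e_n$. Flatness gives $|p_0\cdot y|\le\eps$ for $y\in F(w)$. If $y\in F(w)\cap B_{3/4}$, then $4w(y+x/4)$ is $(p_0,8\eps)$-flat in $B_1$. We apply Proposition \ref{imp} repeatedly to its rescalings. This yields $p_k\in\Gamma$ with $|p_{k+1}-p_k|\le C\eps r^{k\alpha}$, such that $w(y+\cdot)$ is $(p_k,2\eps r^{k(1+\alpha)})$-flat in $B_{r^k/4}$. The limit $p_y$ of the $p_k$ satisfies $|p_y-p_k|\le C\eps r^{k\alpha}$.

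Given another point $x\in F(w)$, we use the smallest of these balls that contains $x-y$, or the initial flatness if $|x-y|\ge1/4$. We obtain
$$|p_y\cdot(x-y)|\le C\eps|x-y|^{1+\alpha}.$$
For small $\eps_0$ we have $p_y\cdot e_n\ge\delta/2$. Dividing by this number gives
\be\label{tay}
|x_n-y_n-b_y\cdot(x'-y')|\le C\eps|x-y|^{1+\alpha},\qquad|b_y|\le C\eps,
\ee
for some $b_y\in\R^{n-1}$. In particular $|x_n-y_n|\le|x'-y'|$ when $\eps_0$ is small.

By flatness, every vertical line with $|x'|<2/3$ meets $F(w)$, and it does so only where $|x_n|\le\eps/\delta$, hence inside $B_{3/4}$. By the last inequality it meets $F(w)$ at exactly one point $(x',\sigma(x'))$. Now \eqref{tay} becomes
$$|\sigma(x')-\sigma(y')-b_y\cdot(x'-y')|\le C\eps|x'-y'|^{1+\alpha}\qquad\text{for }|x'|,|y'|<2/3.$$
Thus $\nabla\sigma(y')=b_y$, and $|\sigma|+|\nabla\sigma|\le C\eps$. Finally let $|x'|,|y'|\le1/2$ with $\rho=|x'-y'|\le1/10$. Comparing the expansions at $x'$ and $y'$ on the ball of radius $\rho$ about $x'$ gives $|b_x-b_y|\le C\eps\rho^\alpha$. Hence the $C^{1,\alpha}$ norm of $\sigma$ in $\{|x'|\le1/2\}$ is at most $C\eps$.
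\end{proof}

\section{The linearized problem}\label{s5}

In this section we prove Lemma \ref{lin} by separation of variables.

\begin{lem}\label{modes}
For each $\xi\in\R^{n-1}$ there is an entire function $\phi_\xi$, depending continuously on $\xi$, such that $\phi_\xi(0)=1$, $\phi_\xi'(0)=0$, and $U=e^{i\xi\cdot z}\phi_\xi(t)$ solves $t\Delta U+sU_t=0$. Moreover, with $\Lambda=3/\delta$ and $c_1>0$ universal,
\be\label{up}
|\phi_\xi^{(j)}(t)|\le(\Lambda|\xi|)^je^{\Lambda|\xi||t|}\qquad\text{for }j\ge0,\ t\in\R,
\ee
\be\label{low}
|\phi_\xi(t)|\le|\phi_\xi(1)|\quad\text{for }0\le t\le1,\qquad|\phi_\xi(1)|\ge\tfrac12e^{c_1|\xi|}.
\ee
\end{lem}

\begin{proof}
With $\beta=\omega'\cdot\xi$, the equation for $\phi=\phi_\xi$ is
$$\phi''+\frac st\,\phi'=2i\beta\phi'+(|\xi|^2+\beta^2)\phi.$$
It is solved by $\phi=\sum_{k\ge0}a_kt^k/k!$, where $a_0=1$, $a_1=0$ and
$$\Big(1+\frac{s}{k+1}\Big)a_{k+2}=2i\beta\,a_{k+1}+(|\xi|^2+\beta^2)\,a_k.$$
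We have $s\ge0$, $|\beta|\le|\xi|/\delta$ and $|\xi|^2+\beta^2\le|\xi|^2/\delta^2$. By induction $|a_k|\le(\Lambda|\xi|)^k$. This proves \eqref{up}, and also the continuity in $\xi$, since the $a_k$ are polynomials in $\xi$.

For $t>0$ let $L=\Delta+(s/t)\p_t$. This operator has real coefficients and $LU=0$. So the function $m(t)=|\phi(t)|^2=|U|^2$ satisfies
$$m''+\frac st\,m'=L|U|^2=2|\nabla U|^2\ge|\xi|^2m.$$
Let $v(t)=\cosh(\lambda t)$ with $\lambda=|\xi|/\sqrt{1+s}$. Since $v'/t\le\lambda^2v$, we have $v''+(s/t)v'\le|\xi|^2v$. Therefore $t^s(m'v-mv')$ is nondecreasing for $t>0$, and it tends to $0$ as $t\to0$. It follows that $m/v$ is nondecreasing. Hence $m$ is nondecreasing on $[0,1]$ and $m(1)\ge\cosh\lambda$, which gives \eqref{low}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lin}]
The Fourier transform $\hat g(\xi)=\int g(z)e^{-i\xi\cdot z}dz$ satisfies $|\hat g|\le CR^{n-1}$. Define
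$$P(z,t)=\frac1{(2\pi)^{n-1}}\,\mathrm{Re}\int_{\R^{n-1}}\hat g(\xi)\,e^{-\mu^4|\xi|^2}\,e^{i\xi\cdot z}\,\frac{\phi_\xi(t)}{\phi_\xi(1)}\,d\xi.$$
By \eqref{up} and \eqref{low}, the integrand and its derivatives of order at most two are bounded by
$$CR^{n-1}(1+|\xi|)^2\,e^{(\Lambda|t|-c_1)|\xi|}\,e^{-\mu^4|\xi|^2}.$$
So we may differentiate under the integral sign, and \eqref{lineq} and \eqref{P3} follow.

For $|t|\le c_0:=\min\{c_1/(2\Lambda),1/2\}$ the same bound is at most $CR^{n-1}(1+|\xi|)^2e^{-c_1|\xi|/2}$. This gives \eqref{P1}, and hence \eqref{P2} for $t\le0$. For $0\le t\le1$, the first inequality in \eqref{low} gives
$$|P|\le CR^{n-1}\int_{\R^{n-1}}e^{-\mu^4|\xi|^2}d\xi\le CR^{n-1}\mu^{2-2n},$$
which completes the proof of \eqref{P2}.
\end{proof}

\end{document}
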